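\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\Br}{{\rm Br}_\chi}

\begin{document}

\title{\bf Non-thermal Dark Matter: The Smallest Possible Branching Fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, at leading order in the Standard Model couplings, the minimum number of Higgsinos or Winos produced per modulus decay when all other superpartners are heavy. The minimum is taken over every coupling of dimension five or less. It is set by five-body decays, and we obtain it in closed form. It bounds the reheat temperature of the branching scenario by a function of the mass ratio $m_S/m_\chi$. For a Higgsino with $60\lesssim m_S/m_\chi\lesssim10^4$ the bound is $3$--$6$ MeV, at or below the lowest temperature that cosmological data allow.
\end{abstract}

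\tableofcontents

\section{Introduction: The Floor Beneath the Branching Scenario}

A late-decaying modulus $S$ can give the dark matter (DM) abundance in two ways \cite{MR,Sinha}. In the annihilation scenario, too many DM particles are produced and the excess annihilates. In the branching scenario, the decay produces just the right number. The second option is flexible because the number $\Br$ of DM particles per decay is usually treated as a free parameter. How small can it really be?

The review \cite{Sinha}, following \cite{Clado}, estimated from phase space that three-body decays leave $\Br\sim10^{-3}$. Kurata and Maekawa \cite{KM} solved the supersymmetric DGLAP equations numerically and found much more, $10^{-2}$--$10^{-1}$ per Higgs boson or gluon at virtualities of $10$--$100$ TeV. Their calculation places all superpartners at a TeV, so a split spectrum escapes it. Fan and Reece \cite{FR} recently pointed to this escape for Higgsino DM: with the gluino out of kinematic reach, a modulus that decays to gluons offers the best prospect of a small $\Br$.

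We show that this route also has a floor, and that no other choice of couplings goes below it for a Higgsino. There are three results.

$(a)$ Gluonic decays produce any electroweak multiplet $\chi$ through $S\to gq\bar q\chi\bar\chi$. We compute this rate with its full dependence on $m_\chi/m_S$.

$(b)$ Interference among the couplings of $S$ cannot reduce the yield at leading order. The exact minimum of $\Br$ at this order is the gluon yield for a Higgsino. For a Wino it is the analogous hypercharge yield.

$(c)$ The minimum gives a ceiling on the reheat temperature that does not depend on the couplings of $S$.

These statements are perturbative. Higher-order QCD corrections are not computed, and Section \ref{limits} says which conclusions could be affected by them.

Section \ref{setting} fixes the framework and states the main result. Section \ref{rates} derives the yields, Section \ref{cancel} proves that they cannot cancel, and Section \ref{closed} evaluates them. Section \ref{ceiling} turns to cosmology.

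The idea that higher-order decays unavoidably produce stable particles with gauge charges is due to Allahverdi and Drees \cite{AD}, who estimated such rates. Loop-induced decays and bremsstrahlung through effective operators were studied in \cite{KMO,MOZ}, and production during thermalization in \cite{HKMY}. Two of our ingredients are standard: the Kroll--Wada formula \cite{KW} and the rate for radiating a heavy pair from massless quarks \cite{HJKT}. To our knowledge, the five-body yields, the minimization over couplings and the resulting ceiling are new.

\section{The Setting: One Multiplet and Seven Couplings}\label{setting}

In this Section we list the couplings of the modulus and state the bound.

Consider the Standard Model (SM), a real singlet $S$, and one colourless $R$-odd fermion multiplet $\chi$ with nonzero weak isospin. The multiplet is Dirac if its hypercharge $Y$ is nonzero and Majorana otherwise. We assume
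\be\label{hier}
v\ll m_\chi<m_S/2,\qquad m_S\ll M_{\rm SUSY},
\ee
where $v$ is the electroweak scale and $M_{\rm SUSY}$ is the mass of all other new states. Power corrections in $v/m_\chi$ and $m_S/M_{\rm SUSY}$ are dropped. SM particles are then massless, electroweak symmetry is unbroken, and $\chi$ has only gauge interactions with the SM.

We write $\alpha_1=g'^2/4\pi$, $\alpha_2$, $\alpha_3$ for the gauge couplings. Let $T_2$ be the Dynkin index of $\chi$, halved for a Majorana field, and let $T_1$ be the sum of $Y^2$ over its components:
\be
\text{Higgsino: } T_2=T_1=\tfrac12,\qquad\quad \text{Wino: } T_2=1,\quad T_1=0 .
\ee
We also define $u=m_\chi^2/m_S^2$ and $L=\ln(1/u)$.

The decay is governed by couplings $\sum_jc_jS\,O_j$ with $O_j$ of dimension at most four. Operators of higher dimension are suppressed by further powers of $m_S/M_{\rm P}$ or $m_S/M_{\rm SUSY}$. Kinetic operators and derivatives of $S$ are removed by integration by parts and field redefinitions, and $R$-parity forbids operators linear in $\chi$. Seven classes remain:
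\be\label{ops}
\chi\chi,\qquad W^2,\qquad B^2,\qquad H^\dagger H,\qquad H\bar ff',\qquad (H^\dagger H)^2,\qquad G^2 .
\ee
Each $V^2$ includes both $V_{\mu\nu}V^{\mu\nu}$ and $V_{\mu\nu}\tilde V^{\mu\nu}$. The fermion bilinears carry arbitrary phases and flavour structure. No relation among the $c_j$ is assumed.

Let $\Br$ be the mean number of $R$-odd particles per decay. Let $B_j$ be the fraction of the tree-level width due to $O_j$, and let $N_j$ be the leading-order value of $\Br$ when only $c_j$ is nonzero. We count all gauge and Yukawa couplings as $\mathcal O(g)$ and the Higgs quartic as $\mathcal O(g^2)$.

\medskip\noindent
\textbf{Main result}: \textit{At fixed $u<1/4$, and uniformly in the $c_j$,}
\be\label{main}
\Br=\big(1+\mathcal O(g)\big)\sum_jB_jN_j .
\ee
\textit{The minimum over all couplings is $(1+\mathcal O(g))N_{\min}$, with $N_{\min}=N_G$ for $Y\neq0$ and $N_{\min}=\min(N_G,N_B)$ for $Y=0$. Here}
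\begin{align}
N_G&=\frac{\alpha_3}{18\pi^3}\left(\frac92\,\alpha_2^2T_2+\frac{11}{6}\,\alpha_1^2T_1\right)I_f(u),\label{NG}\\
N_B&=\frac{\alpha_1\alpha_2^2T_2}{6\pi^3}\left(I_f(u)+\frac18I_s(u)\right)\qquad(Y=0).\label{NB}
\end{align}
\textit{The positive functions $I_f$ and $I_s$ are defined in Eq. \ref{Idef} and evaluated in Eqs. \ref{If} and \ref{Is}. Both grow as $L^4/12$.}

\section{Three-, Four-, and Five-Body Decays}\label{rates}

In this Section we compute the $N_j$ by cutting each decay at its virtual gauge bosons.

\subsection{Cutting a Gauge Boson Line}

Suppose a gauge boson $V$ of momentum $q$ creates a set of states $X$ through its conserved current $J^\mu$. After summing over complete multiplets, the result is diagonal in the gauge index and has the form
\be\label{rho}
\sum_X\int d\Phi_X\,J^\mu J^{\nu*}=2\pi\,(q^\mu q^\nu-q^2g^{\mu\nu})\,\rho(q^2).
\ee
For a $\chi$ pair the usual two-body trace gives
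\be\label{rhochi}
\rho^\chi_V(q^2)=\frac{\alpha_VT_V}{3\pi}\,w\!\left(\frac{4m_\chi^2}{q^2}\right),\qquad w(t)=\left(1+\frac t2\right)\sqrt{1-t}\;\theta(1-t).
\ee
A massless Weyl fermion of index $T$ has $\rho=\alpha_VT/6\pi$, and a massless complex scalar has $\rho=\alpha_VT/12\pi$. Two rules follow.

$(i)$ Multiply Eq. \ref{rho} by the squared propagator $1/q^4$ and the measure $dq^2/2\pi$. Radiating a $\chi$ pair is then equivalent to radiating a real vector of mass squared $q^2$, with weight $\rho_V^\chi(q^2)\,dq^2/q^2$. The $W$ and $B$ contributions do not interfere, because the trace of an $SU(2)$ generator vanishes.

$(ii)$ The vertex for $S\to V(k)V^*(q)$ is proportional to $(k\cdot q)g^{\mu\nu}-q^\mu k^\nu$. For $k^2=0$ and $q^2=s$, its square is $2(k\cdot q)^2=\frac12(m_S^2-s)^2$. Two-body phase space supplies another factor $1-s/m_S^2$. The decay $S\to VV$ has a symmetry factor $\frac12$, and so \cite{KW}
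\be\label{KW}
\frac{\Gamma(S\to VX)}{\Gamma(S\to VV)}=2\int\frac{ds}{s}\left(1-\frac{s}{m_S^2}\right)^3\rho(s).
\ee
For a given helicity of the real boson, the couplings $c$ and $\tilde c$ to $V^2$ and $V\tilde V$ enter only as $c\pm i\tilde c$. Eq. \ref{KW} therefore holds for any mixture of the two.

\subsection{Three Emission Kernels}

Take a source of momentum $P$, with $P^2=1$, that creates two massless particles of momenta $p_1,p_2$. One of them radiates a vector of momentum $k$, with $k^2=\lambda$. The source is neutral under the radiating gauge group, and the particles have Casimir $C_V$ (for hypercharge, $C_1=Y^2$). With $s_i=(p_i+k)^2$,
\be\label{emit}
\frac{\Gamma_{\rm emission}}{\Gamma_{\rm Born}}=\frac{\alpha_VC_V}{2\pi}F(\lambda),\qquad
F=\langle f\rangle\equiv\int_\lambda^1ds_1\int_{\lambda/s_1}^{1+\lambda-s_1}ds_2\;f .
\ee
For a vector source and fermions, the integrand is known \cite{HJKT,DMW}:
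\be
f_f=\frac{(1+\lambda-s_1)^2+(1+\lambda-s_2)^2}{s_1s_2}-\lambda\left(\frac1{s_1^2}+\frac1{s_2^2}\right).
\ee
It is the same for either chirality.

For scalars, put $a_i=2p_i+k$, $b_1=P-2p_2$ and $b_2=P-2p_1$. A vector source has the amplitude
\be
M^{\mu\nu}=\frac{b_1^\mu a_1^\nu}{s_1}+\frac{b_2^\mu a_2^\nu}{s_2}-2g^{\mu\nu},
\ee
and $f_s=\frac12M^{\mu\nu}M_{\mu\nu}$. A scalar source has $f_0=-\frac12(a_1/s_1-a_2/s_2)^2$. The products needed are
\begin{gather*}
a_i^2=2s_i-\lambda,\qquad b_i^2=2s_i-1,\qquad a_1\cdot b_1=\tfrac12(5s_1+s_2)-1-\lambda,\\
a_1\cdot a_2=2+\lambda-s_1-s_2,\qquad b_1\cdot b_2=1+2\lambda-s_1-s_2,
\end{gather*}
together with $1\leftrightarrow2$. They give
\begin{align}
f_s&=4-2(1+\lambda)\left(\frac1{s_1}+\frac1{s_2}\right)+\frac\lambda2\left(\frac1{s_1^2}+\frac1{s_2^2}\right)+\frac{(2+\lambda)(1+2\lambda)}{s_1s_2},\\
f_0&=-2\left(\frac1{s_1}+\frac1{s_2}\right)+\frac\lambda2\left(\frac1{s_1^2}+\frac1{s_2^2}\right)+\frac{2+\lambda}{s_1s_2}.
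\end{align}

The integration region is symmetric in $s_1$ and $s_2$, so five integrals suffice:
\begin{gather*}
\langle1\rangle=\tfrac12(1-\lambda^2)+\lambda\ln\lambda,\qquad
\langle1/s_1\rangle=-(1+\lambda)\ln\lambda-2(1-\lambda),\\
\langle1/s_1^2\rangle=\frac{1-\lambda^2}{2\lambda}+\ln\lambda,\qquad
\langle s_2/s_1\rangle=-\tfrac12(1+\lambda)^2\ln\lambda-(1-\lambda^2),\\
\langle1/s_1s_2\rangle=\tfrac12D(\lambda),\qquad D(\lambda)=-2\int_\lambda^1\frac{dx}{x}\,\frac{1-x}{1+x}\,\ln x .
\end{gather*}
The last is checked by differentiating in $\lambda$. We obtain
\begin{align}
F_f&=(1+\lambda)^2D+(3+4\lambda+3\lambda^2)\ln\lambda+5(1-\lambda^2),\label{Ff}\\
F_s&=(1+\tfrac52\lambda+\lambda^2)D+(4+13\lambda+4\lambda^2)\ln\lambda+\tfrac{21}2(1-\lambda^2),\\
F_0&=(1+\tfrac12\lambda)D+(4+5\lambda)\ln\lambda+\tfrac12(1-\lambda)(17+\lambda).\label{F0}
\end{align}
All three are integrals of squared amplitudes, and so are positive for $0<\lambda<1$.

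\subsection{The Yields}\label{yields}

\noindent\textbf{Gluons.} To connect $SG^2$ to a $\chi$ line, a gluon must attach to a quark line, and an electroweak boson must join that line to the $\chi$ line. This takes at least three vertices. With exactly three, a closed quark line vanishes by the colour trace. The quark line is therefore open, the second gluon is external, and the process is
\be
S\to g\,g^*,\qquad g^*\to q\bar q\,V^*,\qquad V^*\to\chi\bar\chi .
\ee
The boson $V^*$ can leave the quark or the antiquark. There are no other diagrams at this order.

Each Weyl colour triplet contributes $\alpha_3/12\pi$ to the gluon spectral function. Rule $(i)$ and Eq. \ref{emit} then give the part that contains a $\chi$ pair:
\be\label{rhoG}
\rho(s)=\frac{\alpha_3}{12\pi}\sum_{V=1,2}\frac{\alpha_V}{2\pi}\Big(\sum_qC_V(q)\Big)\int\frac{dq^2}{q^2}\,F_f\!\left(\frac{q^2}{s}\right)\rho_V^\chi(q^2).
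\ee
The sums over the twelve Weyl triplets are
\be
\sum_qC_2=6\cdot\tfrac34=\tfrac92,\qquad \sum_qC_1=6\cdot\tfrac1{36}+3\cdot\tfrac49+3\cdot\tfrac19=\tfrac{11}6 .
\ee
Insert Eq. \ref{rhoG} in Eq. \ref{KW} and multiply by two particles per pair. The result is Eq. \ref{NG}, with
\be\label{Idef}
I_a(u)=\int_0^1\frac{dy}{y}(1-y)^3\int_0^1\frac{d\lambda}{\lambda}\,F_a(\lambda)\,w\!\left(\frac{4u}{y\lambda}\right),\qquad a=f,s .
\ee

\medskip\noindent\textbf{Hypercharge, $Y=0$.} The same chain applies, with $B^*$ creating a pair of SM doublets that radiate a $W^*$. The fermion doublet components have $\sum Y^2=\frac12+\frac32=2$, so they contribute $\alpha_1/3\pi$ to $\rho$. The Higgs doublet contributes $\alpha_1/24\pi$. Thus
\be
N_B=4\cdot\frac{3\alpha_2}{8\pi}\cdot\frac{\alpha_2T_2}{3\pi}\left(\frac{\alpha_1}{3\pi}I_f+\frac{\alpha_1}{24\pi}I_s\right),
\ee
which is Eq. \ref{NB}.

\medskip\noindent\textbf{Gauge bosons under which $\chi$ is charged.} For $W$, and for $B$ when $Y\ne0$, Eqs. \ref{rhochi} and \ref{KW} apply directly:
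\be\label{NV}
N_V=\frac{4\alpha_VT_V}{3\pi}J(u),\qquad J=\int_0^1\frac{dy}{y}(1-y)^3\,w(4u/y).
\ee

\medskip\noindent\textbf{Higgs couplings.} For $SH^\dagger H$, rule $(i)$ gives
\be\label{NH}
N_H=\frac{3\alpha_2^2T_2+\alpha_1^2T_1}{12\pi^2}\,I_0(u),\qquad I_0=\int_0^1\frac{d\lambda}{\lambda}F_0(\lambda)\,w(4u/\lambda).
\ee
The operators $H\bar ff'$ and $(H^\dagger H)^2$ also radiate a $\chi$ pair with amplitude $\mathcal O(g^2)$. These amplitudes do not vanish: emission from a given Higgs leg has a pole in that leg's propagator, which no other diagram shares. We need only this fact about them.

Finally, the direct coupling $S\chi\chi$ has $N_\chi=2$.

\medskip\noindent
\textbf{Summary}: \textit{every coupling of $S$ produces $\chi$. The yield is $\mathcal O(g^6)$ for gluons, and also for hypercharge when $Y=0$. In every other channel it appears at lower order.}

\section{Why the Couplings Cannot Cancel}\label{cancel}

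In this Section we prove Eq. \ref{main}. The concern is that a small admixture of one operator might interfere destructively with the radiation from another.

Let $|j\rangle$ be the part of the final state produced by $O_j$ that contains $\chi$ particles, and let $g^{n_j}$ be its lowest order. Section \ref{yields} gives:
\begin{center}
\begin{tabular}{lcl}
operator & $n_j$ & particles accompanying the $\chi$ pair at order $g^{n_j}$\\ \hline
$\chi\chi$ & 0 & none\\
$W^2$ & 1 & $W$\\
$B^2$, $Y\ne0$ & 1 & $B$\\
$H^\dagger H$ & 2 & $HH^\dagger$\\
$H\bar ff'$ & 2 & $H\bar ff'$ or its conjugate\\
$(H^\dagger H)^2$ & 2 & $HH^\dagger HH^\dagger$\\
$G^2$ & 3 & $gq\bar q$\\
$B^2$, $Y=0$ & 3 & $Bf\bar f$ or $BHH^\dagger$
\end{tabular}
\end{center}
Loops add nothing at these orders. Closing a line gives a scaleless tadpole, a mixing of two different gauge bosons, or a mixing of a scalar operator with a conserved current. Each of these vanishes.

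The entries in the last column are all different, so the leading terms of the $|j\rangle$ are mutually orthogonal. The same holds within each class. Different flavours give different final states, while scalar and pseudoscalar couplings do not interfere in the total rate.

The inclusive products $\langle j|k\rangle$ are infrared finite, since $\chi$ is massive and all massless radiation is summed over. They therefore satisfy
\be
\langle j|k\rangle=g^{n_j+n_k}\big(a_j\delta_{jk}+\mathcal O(g)\big),\qquad a_j>0 .
\ee
Set $z_j=g^{n_j}\sqrt{a_j}\,c_j$. The width into states containing $\chi$ is the quadratic form $z^\dagger(1+E)z$, where $E$ is a finite matrix of norm $\mathcal O(g)$ that does not depend on the $c_j$. Hence
\be
\Gamma_{\chi}=\big(1+\mathcal O(g)\big)\sum_j|z_j|^2 .
\ee
This holds uniformly in the $c_j$. In particular it covers couplings that are themselves tuned as powers of $g$.

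The same argument applies to the total width, with all $n_j=0$, because the operators in Eq. \ref{ops} have distinct tree-level final states. States with more than one $\chi$ pair are of higher order. Taking the ratio of the two widths and multiplying by two gives Eq. \ref{main}.

The $B_j$ are non-negative and sum to one, so $\sum_jB_jN_j\geq\min_jN_j$. Equality holds when only the minimizing operator is present. At weak coupling that operator has $n_j=3$, which completes the proof.

\medskip\noindent
\textbf{Summary}: \textit{at leading order the yields add incoherently. The floor $N_{\min}$ cannot be tuned away, and it is attained.}

\section{The Floor in Closed Form}\label{closed}

In this Section we evaluate the integrals. Write $\hat F(n)=\int_0^1d\lambda\,\lambda^{n-1}F(\lambda)$. Eq. \ref{Idef} is a multiplicative convolution, so
\be\label{mellin}
I_a(u)=\int_{1-i\infty}^{1+i\infty}\frac{dn}{2\pi i}\,u^{-n}K(n)\hat F_a(n).
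\ee
The factor $K$ is the product of the transforms of $(1-y)^3$ and $w(4u)$:
\be
K(n)=\frac{6}{n(n+1)(n+2)(n+3)}\;W(n),\qquad
W(n)=\frac{(1+n)\,\Gamma(1+n)^2}{n\,(1+\frac23n)\,\Gamma(2+2n)} .
\ee
Likewise $J$ has transform $K$, and $I_0$ has transform $W\hat F_0$.

Integrating by parts gives $\hat D(n)=2/n^3-4\eta(n+1)/n$, where $\eta(a)=\sum_{k\ge0}(-1)^k/(a+k)^2$. Using $\eta(a+1)=a^{-2}-\eta(a)$ in Eqs. \ref{Ff}--\ref{F0}, we find
\begin{align}
\hat F_f={}&\frac2{n^3}-\frac3{n^2}+\frac5n-\frac4{(n+1)^3}-\frac4{n+1}-\frac2{(n+2)^3}-\frac3{(n+2)^2}-\frac1{n+2}\nonumber\\
&-\frac{8\,\eta(n+1)}{n(n+1)(n+2)},\\
\hat F_s={}&\hat F_f+\tfrac12\hat D(n+1)-\frac1{n^2}-\frac9{(n+1)^2}-\frac1{(n+2)^2}+\frac{11}{n(n+2)},\\
\hat F_0={}&\hat D(n)+\tfrac12\hat D(n+1)-\frac4{n^2}-\frac5{(n+1)^2}+\frac{17}{2n}-\frac8{n+1}-\frac1{2(n+2)} .
\end{align}
On vertical lines $K$ falls as $|n|^{-11/2}$ and $W$ as $|n|^{-3/2}$, while the $\hat F$ are bounded. The contour can thus be moved to the left, across poles at $n=0,-1,-2,\dots$

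Near $n=0$ we have $\eta(1+n)=\frac12\zeta_2-\frac32\zeta_3n+\frac{21}8\zeta_4n^2+\dots$, where $\zeta_k=\zeta(k)$. This gives
\begin{align*}
\ln(n^2K)&=-\tfrac72n+(\tfrac{173}{72}-\zeta_2)n^2+(2\zeta_3-\tfrac{203}{72})n^3+(\tfrac{21089}{5184}-\tfrac72\zeta_4)n^4+\dots,\\
\ln(nW)&=-\tfrac53n+(\tfrac{31}{18}-\zeta_2)n^2+(2\zeta_3-\tfrac{197}{81})n^3+\dots,\\
n^3\hat F_f&=2-3n+(5-2\zeta_2)n^2+(6\zeta_3+3\zeta_2-\tfrac{19}2)n^3\\
&\qquad+(\tfrac{139}8-\tfrac72\zeta_2-9\zeta_3-\tfrac{21}2\zeta_4)n^4+\dots,\\
n^3\hat F_s&=2-4n+(\tfrac{21}2-2\zeta_2)n^2+(6\zeta_3+4\zeta_2-\tfrac{45}2)n^3\\
&\qquad+(40-\tfrac92\zeta_2-12\zeta_3-\tfrac{21}2\zeta_4)n^4+\dots,\\
n^3\hat F_0&=2-4n+(\tfrac{17}2-2\zeta_2)n^2+(6\zeta_3+\zeta_2-\tfrac{57}4)n^3+\dots
\end{align*}
If $K\hat F=2n^{-5}\exp\sum_ik_in^i$, the residue at $n=0$ is
\be
\tfrac1{12}\Lambda^4+k_2\Lambda^2+2k_3\Lambda+2k_4+k_2^2,\qquad\Lambda=L+k_1 .
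\ee
For $\hat F_f$ the coefficients are
\be
k_1=-5,\quad k_2=\tfrac{34}9-2\zeta_2,\quad k_3=5\zeta_3-\tfrac{89}{18},\quad k_4=\tfrac{8897}{1296}+\tfrac34\zeta_2-10\zeta_4 .
\ee

The first power correction comes from $n=-1+\epsilon$, where
\begin{align*}
K&=\frac{18}{\epsilon}\exp\left[-\tfrac32\epsilon+(\tfrac{29}8-\zeta_2)\epsilon^2+(2\zeta_3-\tfrac{19}8)\epsilon^3+\dots\right],\\
\hat F_f&=\frac4{\epsilon^3}\left[1+(1-\zeta_2)\epsilon^2+(3\zeta_3-4)\epsilon^3+\dots\right].
\end{align*}
Adding the two residues,
\begin{align}
I_f={}&\frac{(L-5)^4}{12}+\left(\frac{34}9-2\zeta_2\right)(L-5)^2+\left(10\zeta_3-\frac{89}9\right)(L-5)\nonumber\\
&+\frac{18145}{648}-\frac{245}{18}\zeta_2-10\zeta_4\nonumber\\
&+u\left[12(L-\tfrac32)^3+(333-144\zeta_2)(L-\tfrac32)+360\zeta_3-459\right]+\mathcal O(u^2L^4).\label{If}
\end{align}
The other integrals follow in the same way:
\begin{align}
I_s&=\tfrac1{12}(L-\tfrac{11}2)^4+2.363\,(L-\tfrac{11}2)^2-0.452\,(L-\tfrac{11}2)+3.380+\mathcal O(uL^3),\label{Is}\\
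I_0&=\tfrac13(L-\tfrac{11}3)^3+1.365\,(L-\tfrac{11}3)-0.362+\mathcal O(uL^2),\\
J&=L-\tfrac72+18u+\mathcal O(u^2L).
\end{align}

There are two checks. The expression for $J$ is the Kroll--Wada logarithm \cite{KW}. Also, the residue of $\frac16u^{-n}W\hat F_f$ at $n=0$ is
\be
\tfrac1{18}L^3-\tfrac{19}{36}L^2+\tfrac23(\tfrac{73}{18}-\zeta_2)L-\tfrac{2123}{324}+\tfrac{19}9\zeta_2+\tfrac53\zeta_3,
\ee
which is the known high-energy rate for secondary heavy pairs \cite{HJKT}.

\medskip\noindent
\textbf{Summary}: \textit{the floor grows as $(L-5)^4$. The subleading logarithms matter: at $m_S/m_\chi=100$, the leading term $L^4/12$ alone would overestimate it by a factor of 15.}

\section{Consequences: A Ceiling on the Reheat Temperature}\label{ceiling}

In this Section we assume that $S$ dominates the universe before it decays, and that there is no later entropy release. We define $T_{\rm r}$ by $\Gamma_S=3H(T_{\rm r})$. This is the convention of the bound $T_{\rm r}>5.96$ MeV, obtained at 95\% confidence from nucleosynthesis, the CMB and galaxy surveys \cite{Barbieri}.

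The entropy calculation of \cite{ST} gives the number of decayed moduli per unit of final entropy,
\be
Y_S=\frac{(\Gamma_SG_N^{-1/2})^{1/2}}{1.83\,g_*^{1/4}\,m_S}=1.22\,\frac{T_{\rm r}}{m_S}.
\ee
The familiar estimate $3T_{\rm r}/4m_S$ corresponds to the convention $\Gamma_S=H$.

In the branching scenario $n_\chi/s=Y_S\Br$, and $\Omega_\chi h^2\le0.12$ requires $m_\chi n_\chi/s\le0.44$ eV. Combining this with the main result,
\be\label{Tmax}
T_{\rm r}\;\le\;T_{\max}=\frac{0.36\ {\rm eV}}{(m_\chi/m_S)\,N_{\min}} .
\ee
Apart from the slow running of the gauge couplings, $T_{\max}$ depends only on the mass ratio. Production in the thermal bath can only add to the abundance. Annihilation is negligible near the ceiling. For example, $m_\chi=1$ TeV, $T_{\rm r}=10$ MeV and $\langle\sigma v\rangle=10^{-26}\,{\rm cm^3\,s^{-1}}$ give $n_\chi\langle\sigma v\rangle/H\simeq4\times10^{-5}$ at the observed density.

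Table \ref{tab} evaluates the formulas for $\alpha_3=0.06$, $\alpha_2=0.03$ and $\alpha_1=0.01$, values appropriate to scales near 100 TeV.

\begin{table}[ht]
\centering\small
\begin{tabular}{l|ccccc}
$m_S/m_\chi$ & $50$ & $10^2$ & $10^3$ & $10^4$ & $10^5$\\ \hline
$I_f$ & $11.4$ & $39.2$ & $555$ & $2815$ & $8990$\\ \hline
Higgsino $N_W=3N_B$ & $0.028$ & $0.036$ & $0.066$ & $0.095$ & $0.12$\\
Higgsino $N_H$ & $3.5\cdot10^{-4}$ & $7.6\cdot10^{-4}$ & $4.3\cdot10^{-3}$ & $0.013$ & $0.029$\\
Higgsino $N_{\min}=N_G$ & $2.6\cdot10^{-6}$ & $8.9\cdot10^{-6}$ & $1.3\cdot10^{-4}$ & $6.4\cdot10^{-4}$ & $2.0\cdot10^{-3}$\\
Higgsino $T_{\max}$ (MeV) & $6.9$ & $4.0$ & $2.9$ & $5.6$ & $18$\\ \hline
Wino $N_{\min}=N_B$ & $6.6\cdot10^{-7}$ & $2.2\cdot10^{-6}$ & $3.0\cdot10^{-5}$ & $1.5\cdot10^{-4}$ & $4.9\cdot10^{-4}$\\
Wino $T_{\max}$ (MeV) & $27$ & $16$ & $12$ & $24$ & $74$
\end{tabular}
\caption{Leading-order yields per decay, and the ceiling of Eq. \ref{Tmax}.}\label{tab}
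\end{table}

\subsection{Higgsino}

Here $N_{\min}=2.28\times10^{-7}I_f$, so $T_{\max}<5.96$ MeV whenever $\sqrt u\,I_f>0.265$. The function $\sqrt u\,I_f$ equals $0.27$ at $m_S/m_\chi=60$. It rises to about $0.58$ near $500$ and falls to $0.28$ at $10^4$. At leading order the branching scenario is therefore excluded for
\be\label{band}
60\lesssim m_S/m_\chi\lesssim10^4 .
\ee

This range covers most gravitationally coupled moduli. With $\Gamma_S=c\,m_S^3/2\pi M_{\rm P}^2$ and $g_*=10.75$,
\be
T_{\rm r}=4.5\ {\rm MeV}\;c^{1/2}\left(\frac{m_S}{100\ {\rm TeV}}\right)^{3/2}.
\ee
Below the range in Eq. \ref{band}, the condition $T_{\rm r}>5.96$ MeV gives a lower bound on $c$. Above the range, Eq. \ref{Tmax} gives an upper bound on $c$, which tightens with $m_S$ because $N_{\min}$ increases. The scenario thus needs
\be
c\left(\frac{m_\chi}{\rm TeV}\right)^3\gtrsim8\qquad\text{or}\qquad c\left(\frac{m_\chi}{\rm TeV}\right)^3\lesssim2\times10^{-6}.
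\ee

\noindent
\textbf{Evaluation:} \textit{at leading order, a $1.1$ TeV Higgsino has no branching scenario for $10^{-6}\lesssim c\lesssim6$, however the width is shared among the couplings. This includes the purely gluonic decay suggested in \cite{FR} and the typical range $c\sim0.1$--$1$ of \cite{Sinha}.}

\subsection{Wino}

For a Wino, Eq. \ref{NG} gives a gluon yield $1.9$ times that of the Higgsino. Gluonic decays are therefore excluded in the range of Eq. \ref{band} as well. The hypercharge yield is smaller by the factor
\be
\frac{N_B}{N_G}=\frac{2\alpha_1}{3\alpha_3}\left(1+\frac{I_s}{8I_f}\right)\simeq0.13,
\ee
and a window survives.

Eq. \ref{main} shows how special the couplings in this window must be. At $m_S/m_\chi=100$ and $T_{\rm r}=6$ MeV we need $\sum_jB_jN_j\le6\times10^{-6}$. This requires $B_W\lesssim8\times10^{-5}$ and $B_G\lesssim0.3$.

\medskip\noindent
\textbf{Evaluation:} \textit{for $10^2\le m_S/m_\chi\le10^4$, a Wino branching scenario requires $T_{\rm r}\lesssim25$ MeV and a modulus that decays mainly to hypercharge bosons.}

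\subsection{What Remains Open}\label{limits}

The margin of the Higgsino exclusion is at most a factor of about two. The ends of the range in Eq. \ref{band} move with the choice of renormalization scale, and $\alpha_3L^2/4\pi$ is of order one over much of it. We expect further gluon radiation to raise the number of quarks, and with it the yield, but we have not shown this. If the full yield were half of our value, most of the range would reopen. The reheat temperature there would still be confined to roughly $6$--$12$ MeV.

The bound also rests on the field content of Section \ref{setting}. It does not apply if $m_S<2m_\chi$, or if $S$ decays to new light singlets. A Bino with all charged superpartners above $m_S/2$ has no such floor, since $T_1=T_2=0$. When coloured superpartners are lighter than $m_S/2$, the gluon channel has the far larger yield found in \cite{KM}.

\medskip\noindent
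\textbf{Summary}: \textit{for Higgsino or Wino DM, making the other superpartners heavy lowers $\Br$ only to a calculable value. For a TeV Higgsino and an ordinary modulus, that value already saturates the relic density at the lowest allowed reheat temperature.}

\begin{thebibliography}{99}

\bibitem{MR} T.~Moroi and L.~Randall, Nucl.\ Phys.\ B {\bf 570} (2000) 455, hep-ph/9906527.

\bibitem{Sinha} K.~Sinha, ``Non-thermal Dark Matter: A Selective Aper\c{c}u,'' arXiv:1311.0884.

\bibitem{Clado} R.~Allahverdi, B.~Dutta and K.~Sinha, ``Cladogenesis: Baryon-Dark Matter Coincidence from Branchings in Moduli Decay,'' arXiv:1011.1286.

\bibitem{KM} Y.~Kurata and N.~Maekawa, ``Averaged Number of the Lightest Supersymmetric Particles in Decay of Superheavy Particle with Long Lifetime,'' arXiv:1201.3696.

\bibitem{FR} J.~Fan and M.~Reece, ``Higgsino Above the Sea of Fog,'' arXiv:2609.01504.

\bibitem{AD} R.~Allahverdi and M.~Drees, Phys.\ Rev.\ Lett.\ {\bf 89} (2002) 091302, hep-ph/0203118; Phys.\ Rev.\ D {\bf 66} (2002) 063513, hep-ph/0205246.

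\bibitem{KMO} K.~Kaneta, Y.~Mambrini and K.~A.~Olive, ``Radiative Production of Non-thermal Dark Matter,'' arXiv:1901.04449.

\bibitem{MOZ} Y.~Mambrini, K.~A.~Olive and J.~Zheng, ``Post-Inflationary Dark Matter Bremsstrahlung,'' arXiv:2208.05859.

\bibitem{HKMY} K.~Harigaya, M.~Kawasaki, K.~Mukaida and M.~Yamada, ``Dark Matter Production in Late Time Reheating,'' arXiv:1402.2846.

\bibitem{KW} N.~M.~Kroll and W.~Wada, Phys.\ Rev.\ {\bf 98} (1955) 1355.

\bibitem{HJKT} A.~H.~Hoang, M.~Je\.zabek, J.~H.~K\"uhn and T.~Teubner, ``Radiation of Heavy Quarks,'' hep-ph/9407338; ``Hadron Radiation in Leptonic $Z$ Decays,'' hep-ph/9401283.

\bibitem{DMW} Yu.~L.~Dokshitzer, G.~Marchesini and B.~R.~Webber, Nucl.\ Phys.\ B {\bf 469} (1996) 93, hep-ph/9512336.

\bibitem{Barbieri} N.~Barbieri, T.~Brinckmann, S.~Gariazzo, M.~Lattanzi, S.~Pastor and O.~Pisanti, ``Current constraints on cosmological scenarios with very low reheating temperatures,'' arXiv:2501.01369.

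\bibitem{ST} R.~J.~Scherrer and M.~S.~Turner, Phys.\ Rev.\ D {\bf 31} (1985) 681; E.~W.~Kolb and M.~S.~Turner, \textit{The Early Universe} (Addison-Wesley, 1990), Sec.~5.3.

\end{thebibliography}

\end{document}
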